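\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\newcommand{\E}{\mathbf{E}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\Feas}{\mathcal{F}}
\newcommand{\vals}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\apx}{\mathit{approx}}
\newcommand{\Emsp}{\overline{\phi}}

\title{A Short Proof of the Impossibility of Black-Box Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chawla, Immorlica and Lucier proved that every efficient black-box transformation of single-parameter welfare algorithms into truthful-in-expectation mechanisms loses a polynomial factor in the worst-case approximation ratio. We give a proof that uses two feasible allocations, one hidden set and one application of Markov's inequality. It also raises the loss for $n$ agents from $\Omega(n^{1/20})$ to $n^c$ for every $c<1/2$. We then give a short proof of their companion theorem on Bayesian transformations for makespan, raising the loss from $\Omega(n^{1/4})$ to $\Omega(n^{3/4})$ for the same number of queries.
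\end{abstract}

\section{Introduction}

An algorithm whose input is reported by self-interested agents is useful only if they have reason to report it correctly. It would be convenient to supply these incentives with a generic wrapper, one that calls a given approximation algorithm a few times and returns an outcome that is about as good and can be priced truthfully. For social welfare, such black-box transformations exist when incentives and performance are both measured on average over a prior \cite{HL,DHKN}.

Chawla, Immorlica and Lucier \cite{CIL} established two limits to this approach, both for agents with a single private parameter. Their main theorem says that an efficient transformation that is truthful in expectation (TIE) must worsen the worst-case welfare guarantee of some algorithm by a polynomial factor. Their second theorem says that for makespan a polynomial loss is unavoidable even on average, and even for Bayesian incentive compatible (BIC) transformations. In this paper we give simpler proofs of both theorems in the original model.

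\paragraph{Our results and techniques.}
The welfare proof in \cite{CIL} uses three allocations, three overlapping hidden sets and a hidden allocation level. It finds two inputs such that a transformation run on either one cannot discover the algorithm's answer on the other. This takes two concentration arguments, and the guarantee of the algorithm takes an analysis in four cases.

We use two allocations, a modest one $\by$ and a generous one $\bx$, where \emph{every agent receives strictly more in $\bx$ than in $\by$}. A mechanism is then described by a single function, the probability that it selects $\bx$, and truthfulness makes this function non-decreasing in every bid. So a transformation that cannot find $\bx$ when all bids are high can hardly use $\bx$ on any input, even one on which the algorithm hands it over. We let $\bx$ strongly favor a small random set $S$, and our algorithm reveals $\bx$ only when $S$ holds more than twice its expected share of the total value. Without knowing $S$, a transformation is exponentially unlikely to ask such a query. It therefore does badly on the input where just the agents in $S$ bid high.

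For makespan we keep the central device of \cite{CIL}, which is to scatter long jobs at random among the machines reported to be fast. We arrange for all schedules to have the same shape and the same total work. The sum of the machines' incentive constraints then yields one inequality, which replaces the three separate estimates of allocation probabilities in \cite{CIL} and the case analysis that combines them.

Table~\ref{tab:results} compares the bounds. For the value domains we use, both of our bounds are matched up to a constant factor by a transformation that ignores the bids.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|c|c|c|}
\hline
Setting & Queries & Loss proved in \cite{CIL} & Loss proved here\\
\hline\hline
Welfare, TIE, worst case & polynomial & $\Omega(n^{1/20})$ & $n^{1/2-\delta}$\\
\hline
Makespan, BIC, average case & $e^{n^{1/4}/2}$ & $\Omega(n^{1/4})$ & $\Omega(n^{3/4})$\\
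\hline
\end{tabular}
\caption{\label{tab:results}Here $\delta>0$ is any constant. It is remarked in \cite{CIL} that their makespan construction can be adjusted to give $\Omega(n^{1/2-\delta})$.}
\end{table}

\paragraph{Related Work.}
Our welfare proof takes two ideas from \cite{CIL}. One is to conceal a good allocation behind a randomly planted set. The other is to let the feasibility constraint tie the allocations of different agents together, so that monotonicity can be applied along a path of inputs \cite[Claim~3.3]{CIL}. There the path changes the bids of a subset of the agents. Our contribution is to tie \emph{all} agents together and run the path to the input where every bid is high. That input does not depend on the hidden set, so hiding is needed in only one direction.

Pass and Seth \cite{PS} build on the construction of \cite{CIL} to rule out transformations that are also given the feasibility constraint, assuming that one-way functions exist. Suksompong \cite{Suk} studies downward-closed constraints. Several of his lower bounds also use a default allocation and a hidden one. They concern preserving welfare on every input and, as he notes, give no bound on the approximation ratio. His lower bound for that ratio concerns exact preservation by transformations that query only near their input.

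Gergatsouli, Lucier and Tzamos prove average-case lower bounds for maximal-in-distributional-range transformations and for a single additive buyer \cite{GLT19}, and for the task of making a real-valued function monotone \cite{GLT20}. Their arguments use a pair of hidden sets and two indistinguishability steps. Comparing a run with one on a fixed reference oracle, as we do below, is a standard technique and appears in \cite{GLT20}. Our theorems do not subsume these later results, which concern other models.

\section{Preliminaries}

\paragraph{Optimization Problems.}
Each agent $i\in[n]$ has a value $v_i$ in a known set $V_i\subseteq\mathbb{R}$, and $V=V_1\times\dots\times V_n$. An instance specifies a set $\Feas\subseteq\mathbb{R}^n$ of feasible allocations. An \emph{algorithm for $\Feas$} is a possibly randomized map $\alg:V\to\Feas$, and $\alg_i(\vals)$ is the amount it gives to agent $i$. For $S\subseteq[n]$ we write $\vals(S)=\sum_{i\in S}v_i$.

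\paragraph{Mechanisms.}
An agent with value $v_i$ who receives $x_i$ has utility $v_ix_i$ minus its payment. An algorithm is TIE if there are payments under which a truthful report maximizes each agent's expected utility, whatever the others report. It is BIC for a product distribution on $V$ if the same holds on average over the others' values, reported truthfully. We need only the following standard consequences \cite{Mye}:
\begin{itemize}
\item if $\alg$ is TIE, then $\E[\alg_i(v_i,\vals_{-i})]$ is non-decreasing in $v_i$ for each fixed $\vals_{-i}$;
\item if $\alg$ is BIC, then the same holds with the expectation also taken over $\vals_{-i}$.
\end{itemize}
To see this, let $a(v_i)$ be the expectation in question. Adding the constraint that $v_i$ not gain by reporting $v_i'$ to the reverse constraint cancels the payments and leaves $(v_i-v_i')(a(v_i)-a(v_i'))\ge0$.

\paragraph{Transformations.}
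A transformation $\calt$ receives an input $\vals$, queries an algorithm $\alg$ on inputs of its choice,\footnote{If queries outside $V$ are permitted, our algorithms treat them all as one fixed member of $V$.} and outputs an allocation $\calt(\alg,\vals)$. It may be randomized and adaptive. It knows $V$, the objective and the prior if there is one, but it does not know $\Feas$. We write $\calt(\alg)$ for the resulting algorithm, and call $\calt$ TIE or BIC if $\calt(\alg)$ has that property for every $\alg$. We bound only the number of queries, so our results cover all polynomial-time transformations.

We call $\calt$ \emph{feasible} if, whenever $\alg$ is an algorithm for $\Feas$, the output of $\calt(\alg)$ lies in $\Feas$ with probability one. As in \cite{CIL}, feasibility is part of the model for welfare, where $\calt(\alg)$ is judged as an algorithm for $\Feas$. For makespan, its failure is listed as an alternative in the theorem.

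\section{A Lower Bound for TIE Welfare Transformations}
\label{sec:welfare}

\subsection{Problem definition and main theorem}

The welfare of allocation $\bx$ on input $\vals$ is $\vals\cdot\bx$, and the approximation ratio of $\alg$ is
\[
\apx_\Feas(\alg)=\min_{\vals\in V}\frac{\E[\vals\cdot\alg(\vals)]}{\max_{\bx\in\Feas}\vals\cdot\bx}.
\]

\begin{thm}\label{thm:welfare}
Let $2\le k\le n$ be integers and let $V=\{1/k,1\}^n$. Let $\calt$ be a feasible TIE transformation that makes at most $\frac1k e^{n/(3k^2)}$ queries on each input. Then there are a set $\Feas$ of two allocations and a deterministic algorithm $\alg$ for $\Feas$ such that
\[
\apx_\Feas(\alg)\ge\frac14
\qquad\text{and}\qquad
\apx_\Feas(\calt(\alg))\le\frac4k .
\]
\end{thm}

For any constant $0<c<1/2$, take $k=\lceil16n^c\rceil$. The query bound is then $e^{\Omega(n^{1-2c})}$, so every polynomial-time transformation obeys it for large $n$, and
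$\apx_\Feas(\alg)/\apx_\Feas(\calt(\alg))\ge n^c$. This gives Theorem~3.1 of \cite{CIL}.

\subsection{Construction}

\paragraph{Feasible Allocations.}
Fix $m=\lfloor n/k\rfloor$ disjoint blocks of $k$ agents each; any remaining agents belong to no block. Form $S$ by choosing one agent from each block, uniformly and independently. Let $\Feas_S=\{\bx^S,\by\}$, where
\[
y_i=1\ \text{ for all } i\in[n],
\qquad\qquad
x^S_i=\begin{cases}k&\text{if } i\in S,\\ 2&\text{if } i\in[n]\setminus S.\end{cases}
\]
(Dividing both allocations by $k$ places them in $[0,1]^n$ and changes no ratio.)

\paragraph{The Algorithm.}
Our algorithm performs a single comparison:
\[
\alg_S(\vals)=\begin{cases}\bx^S&\text{if } \vals(S)>\frac2k\,\vals([n]),\\ \by&\text{otherwise.}\end{cases}
\]

\subsection{Analysis}

We first check that the algorithm is a good one.

\begin{lem}\label{lem:approx}
For every $S$, $\apx_{\Feas_S}(\alg_S)\ge1/4$.
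\end{lem}
\begin{proof}
The allocation $\bx^S$ is optimal on every input. When $\alg_S$ returns $\by$ instead,
\[
\vals\cdot\bx^S\le2\vals([n])+k\,\vals(S)\le4\vals([n])=4\,\vals\cdot\by.\qedhere
\]
\end{proof}

Next, a truthful algorithm is limited everywhere by what it does on the input $\one=(1,\dots,1)$.

\begin{claim}\label{claim:top}
Let $\alg'$ be a TIE algorithm for $\Feas_S$, and let $p(\vals)=\Pr[\alg'(\vals)=\bx^S]$. Then $p(\vals)\le p(\one)$ for all $\vals\in V$.
\end{claim}
\begin{proof}
The expected allocation of agent $i$ is $1+(x^S_i-1)\,p(\vals)$, and $x^S_i>1$. Hence $p$ is non-decreasing in $v_i$, for every $i$. Now raise the values to $1$ one at a time.
\end{proof}

Finally, no fixed query is likely to reveal $\bx^S$. The proof is the usual one for the Chernoff bound.

\begin{lem}\label{lem:hide}
For every $\vals\in V$, $\Pr_S[\alg_S(\vals)\ne\by]\le e^{-n/(3k^2)}$.
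\end{lem}
\begin{proof}
Let $\mu=\vals([n])/k$, so that $\mu\ge n/k^2$. Since $2^t\le1+t$ for $t\in[0,1]$, taking products over the blocks $B$ gives
\[
\E_S\big[2^{\vals(S)}\big]=\prod_B\Big(\frac1k\sum_{i\in B}2^{v_i}\Big)\le\prod_B\Big(1+\frac{\vals(B)}k\Big)\le e^\mu .
\]
By Markov's inequality, $\Pr_S[\vals(S)>2\mu]\le(e/4)^\mu\le e^{-\mu/3}$.
\end{proof}

\subsection{Proof of Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:welfare}]
Let $\alg_0$ be the algorithm that always returns $\by$, and run $\calt(\alg_0)$ on input $\one$. Since $\alg_0$ is an algorithm for $\{\by\}$, this run outputs $\by$ with probability one. Its queries depend only on the coins of $\calt$, so they are independent of $S$. By Lemma~\ref{lem:hide} and a union bound, $\alg_S$ also answers $\by$ to all of them, except with probability at most $1/k$. When it does, the run of $\calt(\alg_S)$ on $\one$ with the same coins is identical and outputs $\by$. We can therefore fix a set $S$ for which
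\[
\Pr[\calt(\alg_S,\one)=\bx^S]\le1/k.
\]
By Claim~\ref{claim:top}, $\calt(\alg_S)$ returns $\bx^S$ with probability at most $1/k$ on every input.

Consider the input $\bu$ that equals $1$ on $S$ and $1/k$ elsewhere. We have $\bu\cdot\bx^S\ge km$, while $\bu\cdot\by\le m+n/k\le3m$. Hence
\[
\apx_{\Feas_S}(\calt(\alg_S))\le\frac{\frac1k\,\bu\cdot\bx^S+\bu\cdot\by}{\bu\cdot\bx^S}\le\frac1k+\frac3k=\frac4k .
\]
Together with Lemma~\ref{lem:approx}, this proves the theorem.
\end{proof}

We end the section with three remarks. First, a loss of order $k$ is the most that can be forced on this domain when allocations are nonnegative. The transformation that always returns $\alg(\one)$ is TIE, and it loses a factor of at most $k$ because $\frac1k\one\le\vals\le\one$.

Second, the loss persists for nearly optimal algorithms. For $0<\epsilon\le1$, replace $\bx^S$ by $(1-\epsilon)\by+\epsilon\bx^S$, which still exceeds $\by$ in every coordinate. The same proof gives $\apx_\Feas(\alg)\ge1/(1+3\epsilon)$ and $\apx_\Feas(\calt(\alg))\le4/(\epsilon k)$.

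Third, like the proof in \cite{CIL}, ours relies on a constraint that is not downward-closed and on worst-case performance. It leaves unanswered their question of whether TIE transformations can preserve expected welfare under a prior.

\section{A Lower Bound for BIC Makespan Transformations}
\label{sec:makespan}

\subsection{Problem definition and main theorem}

The agents are now machines, $v_i$ is the speed of machine $i$, and $x_i$ is the work assigned to it. The makespan is $\max_ix_i/v_i$. The input is uniform on $\{1,\alpha\}^n$ for some $\alpha>1$, and $\Emsp(\alg)$ denotes the expected makespan of $\alg$. We write $H=\{i:v_i=\alpha\}$ for the set of fast machines in the true input $\vals$.

\begin{thm}\label{thm:makespan}
Let $q\ge1$, $m=\lfloor n/3\rfloor$ and $s=\lceil8\ln(16q)\rceil$, and suppose that $1<\alpha\le m/(2s)$. Let $\calt$ be a transformation that is BIC for the uniform distribution on $\{1,\alpha\}^n$ and makes at most $q$ queries on each input. Then there are a feasibility constraint and a deterministic algorithm $\alg$ for it such that either $\calt(\alg)$ violates the constraint with positive probability, or
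\[
\Emsp(\alg)\le2\qquad\text{and}\qquad\Emsp(\calt(\alg))\ge\alpha/16 .
\]
\end{thm}

Take $n$ large and $\alpha=m/(2s)$. For $q=e^{n^{1/4}/2}$ the loss is $\Omega(n^{3/4})$, which implies Theorem~4.1 of \cite{CIL}. For polynomial $q$ it is $\Omega(n/\log n)$. The dependence on $\alpha$ is optimal up to a constant, since running $\alg$ on a fresh sample from the prior is BIC and loses a factor of at most $\alpha$.

\paragraph{Problem Instance.}
There are $n-m$ unit jobs and $s$ long jobs of length $\alpha$. A \emph{schedule} is a pair $(P,R)$ with $R\subseteq P\subseteq[n]$, $|P|=m$ and $|R|=s$. It assigns a unit job to each machine outside $P$, a long job to each machine in $R$, and nothing to the rest. The allocation determines the pair, so we identify the two. Let $\Feas$ be the set of all schedules.

\paragraph{The Algorithm.}
For each $\bw\in\{1,\alpha\}^n$, let $P_\bw$ consist of the $m$ fastest machines under $\bw$, with ties broken by index. Let $R_\bw$ be a uniformly random $s$-element subset of $P_\bw$, chosen independently for each $\bw$, and set $\alg(\bw)=(P_\bw,R_\bw)$. These choices are made in advance, so each realization of $\alg$ is a deterministic algorithm.

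\begin{lem}\label{lem:good}
Every realization of $\alg$ has $\Emsp(\alg)\le2$.
\end{lem}
\begin{proof}
If $|H|\ge m$, all long jobs go to fast machines and the makespan is at most $1$. By Chebyshev's inequality, $\Pr[|H|<m]\le(n/4)/(n/6)^2=9/n$. No schedule has makespan above $\alpha$, so $\Emsp(\alg)\le1+9\alpha/n\le1+3/(2s)\le2$.
\end{proof}

\subsection{Transformation Analysis}

We may assume that $\calt$ is feasible on all deterministic algorithms, since otherwise the first alternative of the theorem holds. The following observation is from \cite{CIL}.

\begin{claim}\label{claim:seen}
With probability one, $\calt(\alg)$ outputs the answer to one of its queries.
\end{claim}
\begin{proof}
Otherwise, for some realization of $\alg$, some $\bx\in\Feas$ is output with positive probability in runs that never see it. Obtain $\alg'$ from $\alg$ by replacing each answer $\bx$ with a different schedule. Those runs are unchanged, so $\calt(\alg')$ outputs $\bx$ with positive probability. But $\alg'$ is an algorithm for $\Feas\setminus\{\bx\}$, which contradicts feasibility.
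\end{proof}

The key step is that incentive compatibility forces many slow machines into $P$.

\begin{lem}\label{lem:bic}
Let $(P,R)$ be the output of any BIC algorithm for $\Feas$ on a uniformly random input. Then $\Pr[\,|P\setminus H|\ge m/8\,]\ge1/8$.
\end{lem}
\begin{proof}
Each machine is fast with probability $1/2$, and it expects at least as much work when fast as when slow. Summing over the machines, in expectation at least half of the total work $n-m+s\alpha$ goes to $H$. On the other hand, the work given to $H$ is at most
\[
|H\setminus P|+s\alpha=|H|-m+|P\setminus H|+s\alpha.
\]
Since $\E|H|=n/2$, it follows that
\[
\E|P\setminus H|\ge\frac{n-m+s\alpha}2-\frac n2+m-s\alpha=\frac{m-s\alpha}2\ge\frac m4 .
\]
As $|P\setminus H|\le m$, we also have $\E|P\setminus H|\le m/8+m\Pr[\,|P\setminus H|\ge m/8\,]$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:makespan}]
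We take probabilities over $\vals$, the coins of $\calt$ and the realization of $\alg$. Call a query $\bw$ \emph{lucky} if $|P_\bw\setminus H|\ge m/8$ and yet $R_\bw\subseteq H$. When $\bw$ is first queried, $R_\bw$ is still uniform given $\vals$, the coins and all earlier answers. The query is therefore lucky with probability at most $(7/8)^s\le e^{-s/8}\le1/(16q)$. So the probability that any query is lucky is at most $1/16$.

Lemma~\ref{lem:bic} applies to $\calt(\alg)$ for each realization of $\alg$. Thus, with probability at least $1/8-1/16$, the output $(P,R)$ has $|P\setminus H|\ge m/8$ and no query is lucky. By Claim~\ref{claim:seen} the output is the answer to a query, so in this event $R\not\subseteq H$. A slow machine then receives a long job, and the makespan is $\alpha$. Some realization of $\alg$ therefore has $\Emsp(\calt(\alg))\ge\alpha/16$, and Lemma~\ref{lem:good} completes the proof.
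\end{proof}

\end{document}
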